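\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\veps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Common hypercyclic vectors and slow coverings of the parameter set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for all values of its two exponents, the compact parameter sets on which the common hypercyclicity criterion of Bayart, Costa and Menet is valid. We deduce that it holds at the critical exponent for every set of $\sigma$-finite packing measure, and that it can fail for sets of Hausdorff dimension zero.
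\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a separable Banach space and let $T\in\mathcal L(X)$. We write $HC(T)$ for the set of \emph{hypercyclic vectors} of $T$, the vectors whose orbit is dense. A \emph{common hypercyclic vector} for a family $(T_\lambda)_{\lambda\in\Lambda}$ is an element of $\bigcap_\lambda HC(T_\lambda)$. For background, see \cite{BM}.

Abakumov and Gordon \cite{AG} found such a vector for the multiples $e^aB$, $a>0$, of the backward shift, and Costakis and Sambarino \cite{CS} gave a general criterion for families indexed by an interval. With several parameters the geometry of $\Lambda$ matters, as an example of Borichev reported in \cite{AG} first showed. Bayart, Costa and Menet \cite{BCM} proved a criterion for sets of small box dimension, together with an obstruction in terms of Hausdorff dimension. The purpose of this paper is to find the exact range of validity of their criterion.

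Throughout, $\RR^d$ carries the sup-norm, $B(x,r)$ is a closed ball, $\Lambda\subset\RR^d$ is nonempty, $\alpha>0$ and $s=1/\alpha$.

\subsection{The known criteria}

We consider families such that $(\lambda,u)\mapsto T_\lambda u$ is continuous on $\Lambda\times X$, given with a dense set $\cD\subset X$ and maps $S_\lambda:\cD\to\cD$ satisfying $T_\lambda S_\lambda u=u$. The following hypotheses are those of \cite{BCM}.

\begin{definition}
The family $(T_\lambda)_{\lambda\in\Lambda}$ is an \emph{$\alpha$-family} if there is $D>0$ such that every $u\in\cD$ has the two properties below.
\begin{enumerate}[(a)]
\item There are $N\geq1$ and positive numbers $c_k$ such that
\[\|T_\lambda^{n+k}S_\mu^nu\|\leq c_k\quad\text{and}\quad\|T_\lambda^nS_\mu^{n+k}u\|\leq c_k\]
whenever $n\geq0$, $k\geq N$ and $\|\lambda-\mu\|\leq Dk^\alpha/(n+k)^\alpha$.
\item For each $\veps>0$ there is $\tau>0$ such that $\|T_\lambda^nS_\mu^nu-u\|<\veps$ whenever $n\geq1$ and $\|\lambda-\mu\|\leq\tau n^{-\alpha}$.
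\end{enumerate}
We say that the \emph{decay} is $O(k^{-\beta})$, $o(k^{-\beta})$ or summable if, for every $u$, the sequence $(c_k)$ can be chosen with that property.
\end{definition}

The model example is the following. Let $\alpha\leq1$ and let $E$ be $c_0$ or $\ell_p$, $1\leq p<\infty$. Let $B_{w(a)}$ be the weighted backward shift on $E$ with $w_1(a)\cdots w_n(a)=\exp(an^\alpha)$. We set
\[W_\lambda=B_{w(\lambda(1))}\times\cdots\times B_{w(\lambda(d))},\qquad\lambda\in(0,+\infty)^d.\]
For $\alpha=1$ this is $e^{\lambda(1)}B\times\cdots\times e^{\lambda(d)}B$.

By \cite[Theorem 1.5]{BCM}, an $\alpha$-family with decay $O(k^{-\beta})$ has a dense $G_\delta$ set of common hypercyclic vectors if $\Lambda$ is compact with homogeneous box dimension at most $\gamma$ (see Remark \ref{rem:hbd}) and
\[\alpha\gamma<1,\qquad\beta>\alpha\gamma.\]
Costa \cite{Co} reached $\alpha\gamma=1$, for summable decay, under an additional connectedness condition on the coverings which define this dimension. His theorem applies to cubes and to $\alpha$-H\"older curves. In the other direction, if $(W_\lambda)_{\lambda\in\Lambda}$ has a common hypercyclic vector, then $\dim_{\cH}\Lambda\leq1/\alpha$ \cite[Corollary 1.3]{BCM}. The recent paper \cite{CEMM} replaces $n^\alpha$ by a general function, with an existence criterion for one real parameter and non-existence results for sets of positive Hausdorff measure.

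\subsection{A characterization of the parameter sets}

By a \emph{covering} we mean a finite family of balls $\cB=(B(x_k,r_k))_{1\leq k\leq q}$ whose union contains the set, listed so that $r_1\geq\cdots\geq r_q>0$. Its \emph{mesh} is $r_1$. For $\beta>0$ we put
\[\cost_\beta(\cB)=\begin{cases}\sum_kr_k^{\beta/\alpha}&\text{if }\beta<1,\\ \sum_kr_k^{1/\alpha}+\max_k\,k\log(k+1)\,r_k^{1/\alpha}&\text{if }\beta=1,\\0&\text{if }\beta>1.\end{cases}\]

\begin{definition}
The covering $\cB$ is \emph{$(\alpha,\veps)$-slow} if
\[\|x_j-x_k\|\leq\veps\,|\log r_j-\log r_k|^\alpha\quad\text{for all }j,k.\]
A compact set is \emph{$(\alpha,\beta)$-small} if, for every $\veps>0$, it has an $(\alpha,\veps)$-slow covering $\cB$ with mesh at most $\veps$ and $\cost_\beta(\cB)\leq\veps$. For $\beta>1$ this does not depend on $\beta$, and we then say \emph{$\alpha$-small}.
\end{definition}

Our main result is the following.

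\begin{theorem}\label{thm:main}
Let $\alpha,\beta>0$ and let $\Lambda\subset\RR^d$ be compact. The following are equivalent:
\begin{enumerate}[(i)]
\item every $\alpha$-family indexed by $\Lambda$ with decay $O(k^{-\beta})$ has a common hypercyclic vector;
\item every such family has a dense $G_\delta$ set of common hypercyclic vectors;
\item $\Lambda$ is $(\alpha,\beta)$-small.
\end{enumerate}
\end{theorem}

For summable decay and $\alpha\leq1$, weighted shifts suffice to test the condition, which can also be expressed with curves. Call \emph{unit $\alpha$-H\"older curve} the image of a map $f:[0,1]\to\RR^d$ with $\|f(t)-f(t')\|\leq|t-t'|^\alpha$.

\begin{theorem}\label{thm:summable}
Let $\alpha\in(0,1]$ and let $\Lambda\subset\RR^d$ be compact. The following are equivalent:
\begin{enumerate}[(i)]
\item $\Lambda$ is $\alpha$-small;
\item every $\alpha$-family indexed by $\Lambda$ with summable decay has a dense $G_\delta$ set of common hypercyclic vectors;
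\item for every Lipschitz map $g:\Lambda\to(0,+\infty)^{2d}$, the family $(W_{g(\lambda)})_{\lambda\in\Lambda}$ has a common hypercyclic vector;
\item for every $\eta\in(0,1)$ there are unit $\alpha$-H\"older curves $\Gamma_1,\Gamma_2,\dots$ such that
\[\Lambda\subset\bigcup_{j\geq1}\{x:\ \dist(x,\Gamma_j)<\eta^j\}.\]
\end{enumerate}
\end{theorem}

With points in place of curves, (iv) is Appell's definition of a microscopic set \cite{Ap}.

\subsection{The critical exponents}

Let $\cP^\gamma$ denote the $\gamma$-dimensional packing measure. The next theorem removes both strict inequalities of \cite{BCM} and the connectedness condition of \cite{Co}.

\begin{theorem}\label{thm:packing}
Let $\gamma>0$, let $\Lambda\subset\RR^d$ be $\sigma$-compact and of $\sigma$-finite $\cP^\gamma$ measure, and let $0<\alpha\leq1/\gamma$. Every $\alpha$-family indexed by $\Lambda$ whose decay is $o(k^{-\alpha\gamma})$, or summable, has a dense $G_\delta$ set of common hypercyclic vectors.
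\end{theorem}

Sets of homogeneous box dimension at most $\gamma$ have finite $\cP^\gamma$ measure, so the last question of \cite{BCM} has a positive answer. On any compact set with $\cH^\gamma(\Lambda)>0$, the theorem becomes false if we allow $\alpha>1/\gamma$ or replace $o$ by $O$ (Remark \ref{rem:sharp}).

\begin{corollary}\label{cor:selfsimilar}
Let $\alpha\in(0,1]$ and let $\Lambda\subset(0,+\infty)^d$ be a compact Ahlfors regular set, for instance a self-similar set with the open set condition. Then $(W_\lambda)_{\lambda\in\Lambda}$ has a common hypercyclic vector if and only if $\dim_{\cH}\Lambda\leq1/\alpha$.
\end{corollary}

In particular, $(e^aB\times e^bB)_{(a,b)\in\Lambda}$ has a common hypercyclic vector when $\Lambda$ is the four-corner Cantor set of ratio $1/4$, a case left open in \cite[Section 4.3]{BCM}. This set is purely unrectifiable, so the known results on Lipschitz curves do not apply to it.

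\subsection{Hausdorff measures and products of shifts}

It is asked in \cite[Section 4.3]{BCM} whether $\dim_{\cH}\Lambda<1$, for a compact $\Lambda$, ensures a common hypercyclic vector for $(e^aB\times e^bB)_{(a,b)\in\Lambda}$. It does not, and we can say exactly which Hausdorff measures give a sufficient condition. Only $\alpha>1/d$ is of interest, because Theorem \ref{thm:packing} applies to every compact set otherwise.

\begin{theorem}\label{thm:gauge}
Let $1/d<\alpha\leq1$, let $b=\alpha d/(\alpha d-1)$ and let $\phi$ be a gauge function. The following are equivalent:
\begin{enumerate}[(i)]
\item $(W_\lambda)_{\lambda\in\Lambda}$ has a common hypercyclic vector for every compact set $\Lambda\subset(0,+\infty)^d$ with $\cH^\phi(\Lambda)=0$;
\item $\liminf_{r\to0}\phi(r)(\log1/r)^b>0$.
\end{enumerate}
In particular, there is a compact set $\Lambda$ of Hausdorff dimension $0$ such that $(W_\lambda)_{\lambda\in\Lambda}$ has no common hypercyclic vector.
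\end{theorem}

For the single family $(W_\lambda)_{\lambda\in\Lambda}$, a characterization involving the coordinates of the parameters is given in \cite[Theorem 2.1]{BCM}. One might hope for another in terms of some dimension or measure of $\Lambda$. Our last result rules out any condition that depends only on the metric space $\Lambda$. It also shows that the maps $g$ in Theorem \ref{thm:summable} cannot be dispensed with.

\begin{theorem}\label{thm:translation}
Let $1/d<\alpha\leq1$. There is a compact set $\Lambda\subset[1,2]^d$ such that $(W_\lambda)_{\lambda\in\Lambda}$ has no common hypercyclic vector, while $(W_\lambda)_{\lambda\in\Lambda+(R,\dots,R)}$ has one for all large $R$.
\end{theorem}

\subsection{The Baire argument}\label{sec:baire}

Our positive results follow the usual scheme of \cite{CS} and \cite[Chapter 7]{BM}. For $K\subset\Lambda$ compact, $v\in\cD$ and $\delta>0$, the set
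\[\mathcal O(K,v,\delta)=\{x\in X:\ \forall\lambda\in K,\ \exists n\geq1,\ \|T_\lambda^nx-v\|<\delta\}\]
is open. Suppose that, for every $v$ and $\delta$, the set $\Lambda$ is a countable union of compact sets $K$ for which $\mathcal O(K,v,\delta)$ is dense. Let $v$ run through a countable dense subset of $\cD$ and $\delta$ through the numbers $1/m$. The intersection of the corresponding open sets is $\bigcap_\lambda HC(T_\lambda)$, which is therefore a dense $G_\delta$ set. Note that the decomposition of $\Lambda$ may depend on $v$ and $\delta$.

\section{From slow coverings to common hypercyclic vectors}

\subsection{Why slow coverings?}

This paragraph is only motivation. By (b), one iterate $n$ takes care of a ball of radius about $n^{-\alpha}$. By (a), two iterates $n<n'$ do not disturb each other if their balls are within distance about $(1-n/n')^\alpha$, which is close to $(\log n'/n)^\alpha$ when $n'$ is close to $n$. The centres should thus be a H\"older function of the logarithm of the radii. The cost measures whether the iterates can be spaced so that the errors $c_k$ have a small sum.

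\subsection{Two lemmas on the radii}

\begin{lemma}\label{lem:thin}
If a set has an $(\alpha,\veps)$-slow covering of mesh $r$, then it has one of mesh $2r$ such that $r_{k+1}^{-s}-r_k^{-s}\geq s(2\veps)^{-s}$ for all $k$.
\end{lemma}

\begin{proof}
Go through the balls in order, and keep a ball if and only if its centre lies in none of the balls already kept. If $j<k$ are both kept, then $r_j<\|x_j-x_k\|\leq\veps(\log r_j/r_k)^\alpha$. Hence
\[r_k^{-s}-r_j^{-s}\geq r_j^{-s}\,s\log(r_j/r_k)\geq s\veps^{-s}.\]
Every discarded ball lies in the double of a kept ball. It remains to double the radii of the kept balls, which preserves slowness.
\end{proof}

\begin{lemma}\label{lem:space}
Let $\beta\in(0,1]$, $A>0$ and $1\leq\rho_1\leq\cdots\leq\rho_q$ with $\sum_k\rho_k^{-\beta}\leq A$. If $\beta=1$, assume also that $k\log(k+1)\leq A\rho_k$ for all $k$. Then there are $\sigma_1<\cdots<\sigma_q$ with $0<\sigma_k\leq\rho_k$ and
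\[\sum_{j\neq k}|\sigma_j-\sigma_k|^{-\beta}\leq C_\beta A\quad\text{for all }k.\]
Moreover $\min_k(\sigma_{k+1}-\sigma_k)\to\infty$ as $\rho_1\to\infty$, uniformly when $A$ stays bounded.
\end{lemma}

\begin{proof}
Let $J_i=\{k:2^i\leq\rho_k<2^{i+1}\}$ and $M_i=\#J_i$. If $k$ is the $l$-th element of $J_i$, set
\[\sigma_k=2^{i-1}+\frac{l}{M_i}2^{i-2}\in(2^{i-1},3\cdot2^{i-2}].\]
If $j$ and $k$ lie in different blocks, then $|\sigma_j-\sigma_k|\geq\max(\rho_j,\rho_k)/16$. So, for $k\in J_i$, the indices $j\notin J_i$ contribute at most $16^\beta A$ to the sum. The indices $j\in J_i$ contribute at most
\[2\,(4M_i2^{-i})^\beta\sum_{l=1}^{M_i}l^{-\beta}.\]
If $\beta<1$, this is at most $C_\beta A$ because $M_i\leq A2^{(i+1)\beta}$. If $\beta=1$, the hypothesis applied to the last index of $J_i$ gives $M_i\log(M_i+1)\leq A2^{i+1}$, with the same conclusion. In both cases these bounds force $M_i/2^i\to0$ as $i\to\infty$, uniformly for bounded $A$. This gives the last assertion.
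\end{proof}

\subsection{The density statement}

For $D>0$, let $\veps_D=D\min\big(4^{-\alpha},(4\alpha)^{-\alpha}/2\big)$.

\begin{proposition}\label{prop:dense}
Let $(T_\lambda)_{\lambda\in\Lambda}$ be an $\alpha$-family with constant $D$, let $v\in\cD$ and let $\delta>0$. Let $K\subset\Lambda$ be compact with $\diam K\leq\veps_D$. Let $\veps\leq\veps_D$ and let $(\cB_m)$ be a sequence of $(\alpha,\veps)$-slow coverings of $K$ whose meshes tend to $0$. Then $\mathcal O(K,v,\delta)$ is dense in each of the following cases:
\begin{enumerate}[(A)]
\item the decay is summable and $\veps\leq\veps_0$, where $\veps_0>0$ depends only on the family, $v$ and $\delta$;
\item the decay is $O(k^{-\beta})$ with $\beta\leq1$, and $\cost_\beta(\cB_m)\to0$;
\item the decay is $o(k^{-\beta})$ with $\beta\leq1$, and $\cost_\beta(\cB_m)$ is bounded.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N$ and $(c_k)$ be given by (a) for $v$. Let $\tau\leq2^{-\alpha-1}D$ be given by (b) for $v$ and $\delta/3$. We write $\cB_m=(B(x_k,r_k))_{k\leq q}$, omitting the index $m$, and set $\rho_k=(\tau/2r_k)^s$. Then $\rho_1\to\infty$ with $m$.

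\smallskip
\emph{Step 1: the iterates.} For large $m$ we find integers $n_k$ such that
\begin{equation}\label{eq:n1}
N\leq n_k\leq\rho_k,\qquad n_j-n_k\geq\max\Big(N,\frac{\rho_j-\rho_k}2\Big)\quad(k<j),
\end{equation}
\begin{equation}\label{eq:n2}
\max_k\sum_{j\neq k}c_{|n_j-n_k|}<\frac\delta3,
\end{equation}
and such that $n_1\to\infty$ and $\sum_kc_{n_k}\to0$ as $m\to\infty$.

In case (A), enlarge $N$ so that $\sum_{k\geq N}c_k<\delta/6$, and choose $\veps_0$ with $s(\tau/4\veps_0)^s\geq2N$. After replacing $\cB_m$ by the covering of Lemma \ref{lem:thin}, we have $\rho_{k+1}-\rho_k\geq2N$. Then $n_k=\lfloor\rho_k\rfloor$ has all the required properties.

In cases (B) and (C), apply Lemma \ref{lem:space} with $A=(2/\tau)^{\beta s}\cost_\beta(\cB_m)$ and set $n_k=\lfloor(\rho_k+\sigma_k)/2\rfloor$. For large $m$, we have $\rho_k/4\leq n_k\leq\rho_k$ and
\[n_j-n_k\geq\frac{\rho_j-\rho_k}2+\frac{\sigma_j-\sigma_k}4\qquad(k<j).\]
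So the minimum $G$ of $n_1$ and of the gaps $n_{k+1}-n_k$ tends to infinity, and \eqref{eq:n1} holds. Both $\sum_kc_{n_k}$ and the left side of \eqref{eq:n2} are at most $C'_\beta A\sup_{k\geq G}k^\beta c_k$. This tends to $0$ in both cases.

\smallskip
\emph{Step 2: the distances.} Let $K_k=K\cap B(x_k,r_k)$. Then $\diam K_k\leq2r_k\leq\tau n_k^{-\alpha}$. Let $k<j$, $\lambda\in K_k$, $\mu\in K_j$ and $\theta=(n_j-n_k)/n_j$. We claim that
\begin{equation}\label{eq:dist}
\|\lambda-\mu\|\leq D\theta^\alpha.
\end{equation}
By \eqref{eq:n1}, $\theta\geq(\rho_j-\rho_k)/2\rho_j$ and $\theta\geq1/\rho_j$. If $\rho_j\geq2\rho_k$, then $\theta\geq1/4$, and \eqref{eq:dist} follows from $\diam K\leq4^{-\alpha}D$. Otherwise,
\[\log\frac{r_k}{r_j}\leq\alpha\frac{\rho_j-\rho_k}{\rho_k}\leq4\alpha\theta\quad\text{and}\quad r_j+r_k\leq\tau\rho_k^{-\alpha}\leq\tau(2\theta)^\alpha.\]
Slowness then gives $\|\lambda-\mu\|\leq\veps(4\alpha\theta)^\alpha+\tau(2\theta)^\alpha\leq D\theta^\alpha$.

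\smallskip
\emph{Step 3: the vector.} Discard the indices for which $K_k$ is empty and pick $\lambda_k\in K_k$ for the others. Let $u\in\cD$ and
\[x=u+\sum_kS_{\lambda_k}^{n_k}v.\]
By (a) with $n=0$ and $\lambda=\mu$, we have $\|x-u\|\leq\sum_kc_{n_k}\to0$, and also $\sup_\lambda\|T_\lambda^nu\|\to0$ as $n\to\infty$. For $\lambda\in K_k$, properties (a) and (b), together with \eqref{eq:dist}, give
\[\|T_\lambda^{n_k}x-v\|\leq\|T_\lambda^{n_k}u\|+\frac\delta3+\sum_{j\neq k}c_{|n_j-n_k|}.\]
For large $m$ this is less than $\delta$ for all $k$ and all $\lambda\in K_k$. Hence $u$ is a limit of elements of $\mathcal O(K,v,\delta)$.
\end{proof}

\begin{corollary}\label{cor:suff}
In Theorem \ref{thm:main}, (iii) implies (ii). In Theorem \ref{thm:summable}, (i) implies (ii).
\end{corollary}

\begin{proof}
Split $\Lambda$ into finitely many compact sets of diameter at most $\veps_D$. A covering of $\Lambda$ covers each of them. Apply case (B) if $\beta\leq1$ and case (A) otherwise, and conclude by Section \ref{sec:baire}.
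\end{proof}

\begin{remark}
We used neither the homogeneity of the norm nor the fact that $T_\lambda^n$ and $S_\lambda^n$ are powers. So Corollary \ref{cor:suff} and Theorem \ref{thm:packing} also hold for sequences of operators on separable $F$-spaces, which is the setting of \cite{Co}.
\end{remark}

\section{From common hypercyclic vectors to slow coverings}

In this section $\Lambda$ is compact.

\subsection{A change of parameters}

Condition \eqref{eq:cone} below is of the type found for weighted shifts in \cite[Remark 2.3]{BCM}. It restricts the parameters on one side only. An exponential change of parameters makes it two-sided and as strong as we wish.

\begin{lemma}\label{lem:g}
For every $\veps>0$ there are a Lipschitz map $g:\Lambda\to(0,+\infty)^{2d}$ and $L>0$ with the following property. Let $V_1,\dots,V_q\subset\Lambda$ cover $\Lambda$, let $\lambda_k\in V_k$ and let $1\leq n_1<\cdots<n_q$. Assume that $\diam g(V_k)\leq n_k^{-\alpha}$ and that, for $k<j$,
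\begin{equation}\label{eq:cone}
n_j^\alpha\big(g(\lambda_j)-g(\lambda_k)\big)+(n_j-n_k)^\alpha g(\lambda_k)\in(0,+\infty)^{2d}.
\end{equation}
Then the balls $B(\lambda_k,Ln_k^{-\alpha})$ form an $(\alpha,\veps)$-slow covering of $\Lambda$.
\end{lemma}

\begin{proof}
Choose $t_0>0$ with $\veps(\alpha t_0)^\alpha\geq\diam\Lambda$, and let
\[h(t)=-\log\big(1-(1-e^{-t})^\alpha\big).\]
Since $h(t)\sim t^\alpha$ at $0$, there is $M>0$ such that $h(t)\leq M\veps(\alpha t)^\alpha$ on $(0,t_0]$. Let $g(\lambda)$ have the $2d$ coordinates $e^{\pm M\lambda(i)}$. This map is bi-Lipschitz on $\Lambda$. If $L$ is a Lipschitz constant for its inverse, the balls cover $\Lambda$.

Let $k<j$ and $t=\log(n_j/n_k)$. By \eqref{eq:cone}, the quotient of each coordinate of $g(\lambda_j)$ by that of $g(\lambda_k)$ exceeds $1-(1-e^{-t})^\alpha$. The smallest quotient is $e^{-M\|\lambda_j-\lambda_k\|}$, so $M\|\lambda_j-\lambda_k\|\leq h(t)$. Thus $\|\lambda_j-\lambda_k\|\leq\veps(\alpha t)^\alpha$ if $t\leq t_0$, and this also holds for $t>t_0$ by the choice of $t_0$. Finally, $\alpha t$ is the logarithm of the ratio of the two radii.
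\end{proof}

\subsection{A test family}

Fix $\beta>0$ and a Lipschitz map $g:\Lambda\to(0,+\infty)^{2d}$. Choose $\kappa>0$ and a Lipschitz function $\chi:\RR^{2d}\to[0,1]$ which has compact support in $(0,+\infty)^{2d}$ and equals $1$ at distance at most $2\kappa$ from $g(\Lambda)$. Put
\[\omega_0=1,\qquad\omega_k(\xi)=k^{-\beta\chi(k^{-\alpha}\xi)}\quad(k\geq1).\]
For $k\geq1$ we have $k^{-\beta}\leq\omega_k\leq1$, and $\omega_k=1$ outside $(0,+\infty)^{2d}$. Let $X$ be the separable Banach space of sequences $x=(x_k)_{k\geq0}$ in $L^1(\RR^{2d})$ such that
\[\|x\|=\sum_{k\geq0}\int|x_k|\,\omega_k<\infty.\]
Let $\cD$ consist of the finitely supported sequences of compactly supported functions. With $\Delta_k=(k+1)^\alpha-k^\alpha$, define
\[(T_\lambda x)_k(\xi)=x_{k+1}\big(\xi+\Delta_kg(\lambda)\big),\qquad(S_\lambda x)_{k+1}(\xi)=x_k\big(\xi-\Delta_kg(\lambda)\big),\]
and $(S_\lambda x)_0=0$.

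\begin{lemma}\label{lem:test}
$(T_\lambda)_{\lambda\in\Lambda}$ is an $\alpha$-family with decay $O(k^{-\beta})$.
\end{lemma}

\begin{proof}
We first show that $\omega_k(\xi)\leq C\omega_{k+1}(\xi+\Delta_kg(\lambda))$ with $C$ independent of $k$, $\xi$ and $\lambda$. This is clear for $k=0$. For $k\geq1$, let $y=k^{-\alpha}\xi$ and $y'=(k+1)^{-\alpha}(\xi+\Delta_kg(\lambda))$. If $\chi(y')=0$, there is nothing to prove. Otherwise $y'$ lies in a fixed compact set, and
\[y-y'=\big((1+1/k)^\alpha-1\big)(y'-g(\lambda))=O(1/k).\]
So $\chi(y)\geq\chi(y')-C'/k$, and $\omega_k(\xi)\leq k^{\beta C'/k}2^\beta(k+1)^{-\beta\chi(y')}$, as required. The operators $T_\lambda$ are therefore uniformly bounded. Since translation is continuous in $L^1$, the map $\lambda\mapsto T_\lambda u$ is continuous for $u\in\cD$. Joint continuity follows.

By linearity, it suffices to check (a) and (b) when $u\in\cD$ has a single nonzero coordinate $u_l$. Then $T_\lambda^{n+k}S_\mu^nu=0$ for $k>l$. The only nonzero coordinate of $T_\lambda^nS_\mu^{n+k}u$ has index $l+k$ and equals $u_l(\cdot-z)$, where
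\begin{equation}\label{eq:z}
z=(l+n+k)^\alpha\big(g(\mu)-g(\lambda)\big)+(l+k)^\alpha g(\lambda)-l^\alpha g(\mu).
\end{equation}
Choose $D>0$ with $D\Lip(g)\leq\kappa$, and assume $\|\lambda-\mu\|\leq Dk^\alpha/(n+k)^\alpha$. Since $k/(n+k)\leq(l+k)/(l+n+k)$, the first term of \eqref{eq:z} has norm at most $\kappa(l+k)^\alpha$. Hence, for $k$ larger than a number depending only on $u$, every $\xi$ in the support of $u_l(\cdot-z)$ satisfies $\|(l+k)^{-\alpha}\xi-g(\lambda)\|\leq2\kappa$. Then
\[\|T_\lambda^nS_\mu^{n+k}u\|=(l+k)^{-\beta}\|u_l\|_{L^1},\]
which proves (a). For $k=0$ and $\|\lambda-\mu\|\leq\tau n^{-\alpha}$, formula \eqref{eq:z} gives $\|z\|\leq(l+1)^\alpha\Lip(g)\tau$. This proves (b).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

In view of Corollary \ref{cor:suff}, it remains to show that (i) implies (iii). Fix $\veps>0$, take $g$ and $L$ from Lemma \ref{lem:g}, and let $x$ be a common hypercyclic vector for the corresponding test family. Let $Q=[-1,0]^{2d}$, $v=(\mathbf 1_Q,0,0,\dots)$, $\delta\in(0,1/2)$ and $n_0\geq1/\delta$. The relatively open sets
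\[\Lambda_n=\{\lambda\in\Lambda:\ \|T_\lambda^nx-v\|<\delta\},\qquad n\geq n_0,\]
cover $\Lambda$. So there are $n_0\leq n_1<\cdots<n_q$ such that the sets $V_k=\Lambda_{n_k}$ are nonempty and cover $\Lambda$. Pick $\lambda_k\in V_k$.

For $\lambda\in\Lambda_n$, the coordinate of index $0$ shows that
\[\|x_n-\mathbf 1_{Q+n^\alpha g(\lambda)}\|_{L^1}<1/2.\]
Two cubes with this property must meet, so $\diam g(V_k)\leq n_k^{-\alpha}$. Moreover, the integral of $|x_{n_k}|$ over $Q+n_k^\alpha g(\lambda_k)$ exceeds $1/2$. Hence
\begin{equation}\label{eq:tail}
\sum_kn_k^{-\beta}\leq2\sum_{n\geq n_0}\int|x_n|\,\omega_n.
\end{equation}

Let $k<j$, and let $z$ be the vector in \eqref{eq:cone}. The modulus of the coordinate of index $n_j-n_k$ of $T_{\lambda_k}^{n_k}x$ has integral greater than $1/2$ over $Q+z$. As $\|T_{\lambda_k}^{n_k}x-v\|<\delta<1/2$, the weight $\omega_{n_j-n_k}$ is not identically $1$ on $Q+z$. So $Q+z$ meets $(0,+\infty)^{2d}$, and \eqref{eq:cone} holds. Summing over $j$, we also get
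\begin{equation}\label{eq:energy}
\sum_{j>k}(n_j-n_k)^{-\beta}\leq2\delta.
\end{equation}

By Lemma \ref{lem:g}, the balls $B(\lambda_k,Ln_k^{-\alpha})$ form an $(\alpha,\veps)$-slow covering. Its mesh and, by \eqref{eq:tail}, the sum $\sum_kr_k^{\beta/\alpha}$ tend to $0$ as $n_0\to\infty$. This finishes the proof if $\beta\neq1$.

Let $\beta=1$ and $2\leq k\leq q$. For $1\leq l\leq k/2$ we have $\sum_{i\leq k-l}(n_{i+l}-n_i)\leq ln_k$. By \eqref{eq:energy} and the Cauchy--Schwarz inequality,
\[2\delta k\geq\sum_{l\leq k/2}\ \sum_{i\leq k-l}\frac1{n_{i+l}-n_i}\geq\sum_{l\leq k/2}\frac{(k-l)^2}{ln_k}\geq\frac{k^2\log(k+1)}{8n_k}.\]
Thus $k\log(k+1)\leq16\delta n_k$, and this also holds for $k=1$. The second term of the cost is therefore at most $16\delta L^s$. Since $L$ does not depend on $\delta$, we conclude by taking $\delta$ small and then $n_0$ large. \qed

\subsection{Products of weighted shifts}

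The next lemma collects computations from \cite{BCM} in the form that we need. Products of copies of $E$ carry the maximum norm.

\begin{lemma}\label{lem:shift}
Let $\alpha\leq1$ and let $\Lambda\subset[a_0,a_1]^d$ with $a_0>0$.
\begin{enumerate}[(i)]
\item $(W_\lambda)_{\lambda\in\Lambda}$ is an $\alpha$-family with $D=a_0/2$ and $c_k=O(\exp(-Dk^\alpha))$.
\item Let $x$ be a common hypercyclic vector for this family and let
\[\Lambda_n=\{\lambda\in\Lambda:\ \|W_\lambda^nx-(e_0,\dots,e_0)\|<1/3\}.\]
Then $\diam\Lambda_n\leq n^{-\alpha}$. If $n<n'$, $\lambda\in\Lambda_n$ and $\mu\in\Lambda_{n'}$, then
\[(n')^\alpha(\mu-\lambda)+(n'-n)^\alpha\lambda\in(0,+\infty)^d.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\cD$ be the set of finitely supported vectors, and let $S_\lambda$ be the product of the forward shifts with inverse weights. In the $i$-th factor, $W_\lambda^nS_\mu^{n+k}$ maps $e_l$ to $e^{-z(i)}e_{l+k}$, where $z$ is given by \eqref{eq:z} with $g$ the identity. Under the restriction in (a), we get $z(i)\geq(a_0-D)k^\alpha-l^\alpha a_1$. Also, $W_\lambda^{n+k}S_\mu^n$ vanishes on $e_l$ for $k>l$. Under the restriction in (b), with $k=0$, we get $|z(i)|\leq(l+1)^\alpha\tau$.

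(ii) For $\lambda\in\Lambda_n$ we have $2/3<e^{\lambda(i)n^\alpha}|x_n(i)|<4/3$, which bounds the diameter. The coordinate of index $n'-n$ of $W_\lambda^nx$ gives
\[e^{\lambda(i)((n')^\alpha-(n'-n)^\alpha)}|x_{n'}(i)|<1/3<e^{\mu(i)(n')^\alpha}|x_{n'}(i)|.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:summable}]
We know that (i) implies (ii). By Lemma \ref{lem:shift}(i), $(W_{g(\lambda)})_{\lambda\in\Lambda}$ is an $\alpha$-family with summable decay for every Lipschitz map $g$, so (ii) implies (iii).

Assume (iii), fix $\veps>0$ and take $g$ from Lemma \ref{lem:g}. Apply Lemma \ref{lem:shift}(ii) to the set $g(\Lambda)$. The preimages under $g$ of the resulting sets, for $n\geq n_0$, form an open cover of $\Lambda$. A finite subcover by nonempty sets satisfies the hypotheses of Lemma \ref{lem:g}. Since $n_0$ is arbitrary, (i) follows.

Assume (i) and let $\eta\in(0,1)$. Take an $(\alpha,\veps)$-slow covering of mesh less than $\eta$, where $\veps(\log1/\eta)^\alpha\leq1$. For each $j\geq1$, consider the indices $k$ with $\eta^{j+1}\leq r_k<\eta^j$. The map sending $\frac{\log r_k}{\log\eta}-j\in(0,1]$ to $x_k$ is well defined and $\alpha$-H\"older with constant $1$. McShane's extension, applied to each coordinate, gives a unit $\alpha$-H\"older curve $\Gamma_j$ through these centres. This proves (iv).

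Finally, assume (iv) with $\eta=e^{-3L}$, $L>0$, and let $f_j$ parametrize $\Gamma_j$. The open balls of centre $f_j(t)$ and radius $e^{-L(2j+t)}\geq\eta^j$, for $j\geq1$ and $t\in[0,1]$, cover $\Lambda$. Keep finitely many that cover $\Lambda$, each of them meeting $\Lambda$. Two balls with the same $j$ satisfy the slowness inequality with constant $L^{-\alpha}$. For two balls with different $j$, the logarithms of the radii differ by at least $L$. The closures thus form an $(\alpha,(\diam\Lambda+2)L^{-\alpha})$-slow covering of mesh at most $e^{-2L}$. Letting $L\to\infty$ gives (i).
\end{proof}

\begin{question}
Can $2d$ be replaced by $d$ in Theorem \ref{thm:summable}(iii)?
\end{question}

\section{Sets of finite packing measure}

\subsection{About packing measures}

The packing premeasure of $F\subset\RR^d$ is
\[\cP_0^\gamma(F)=\lim_{r\to0}\ \sup\sum_i(2r_i)^\gamma,\]
where the supremum is over finite families of disjoint balls $B(x_i,r_i)$ with $x_i\in F$ and $r_i\leq r$. It is monotone, unchanged by taking closures, and additive on sets at positive distance. The packing measure $\cP^\gamma(F)$ is the infimum of $\sum_i\cP_0^\gamma(F_i)$ over countable covers $(F_i)$ of $F$; see \cite[Chapter 5]{Mat}.

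\begin{remark}\label{rem:hbd}
If $\Lambda$ has homogeneous box dimension at most $\gamma$ in the sense of \cite{BCM}, there are $r\geq2$, $C>0$ and sets $\Lambda_{\mathbf k}$, indexed by the finite words on $r$ letters, with three properties. The words of length $m$ give a cover of $\Lambda$; these sets have diameter at most $Cr^{-m/\gamma}$; and $\Lambda_{\mathbf k'}\subset\Lambda_{\mathbf k}$ when $\mathbf k'$ extends $\mathbf k$.

This implies $\cP_0^\gamma(\Lambda)<\infty$. Indeed, let $B(x_i,r_i)$ be disjoint balls centred in $\Lambda$ with $r_i<C$. Let $m_i$ be the least integer with $Cr^{-m_i/\gamma}\leq r_i$, and choose a word $\mathbf k_i$ of length $m_i$ with $x_i\in\Lambda_{\mathbf k_i}\subset B(x_i,r_i)$. None of these words extends another, so $\sum_ir^{-m_i}\leq1$ and $\sum_ir_i^\gamma\leq rC^\gamma$. Hence Theorem \ref{thm:packing} contains \cite[Theorem 1.5]{BCM} and the generalized criterion of \cite{Co}.
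\end{remark}

\subsection{An ordering lemma}

Let $Q$ be a cube of side $\ell$. For each $i$, partition it into the $2^{id}$ dyadic subcubes of generation $i$, assigning boundaries so that the partitions are nested. For $F\subset Q$, let $\nu_i(F)$ be the number of these subcubes that meet $F$.

The next lemma is a standard travelling salesman estimate; see \cite{BZ,BK} for related results. The lexicographic order was already the key to the proof in \cite{BCM}.

\begin{lemma}\label{lem:tour}
Let $F\subset Q$ be finite and let $L(F)=\sum_{i\geq1}\nu_i(F)2^{-is}$. There is a map $t:F\to[0,L(F)]$ such that $\|x-y\|\leq2\ell\,|t(x)-t(y)|^\alpha$ for all $x,y\in F$.
\end{lemma}

\begin{proof}
Order each generation so that, if a cube precedes another, its children precede those of the other. Let $p_i(x)$ be the number of cubes of generation $i$ that meet $F$ and strictly precede the one containing $x$. Set $t(x)=\sum_{i\geq1}p_i(x)2^{-is}$.

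Let $x\neq y$ be first separated at generation $i$, with the cube of $x$ coming first. Then $p_j(x)\leq p_j(y)$ for all $j$, and $p_i(x)<p_i(y)$. So $t(y)-t(x)\geq2^{-is}$, whereas $\|x-y\|\leq2^{1-i}\ell$.
\end{proof}

\subsection{A covering lemma}

At the critical exponent, the length $L(F)$ of a $2^{-m}$-net may grow like $m$. A slow covering can absorb this growth if the logarithms of its radii range over an interval of comparable length. We therefore use balls of very different sizes, and the packing premeasure controls them all at once.

\begin{lemma}\label{lem:packing}
Let $0<\gamma\leq s$ and let $K$ be a nonempty compact subset of a cube of side $1$, with $\cP_0^\gamma(K)<\eta$. Then $K$ has a sequence of $(\alpha,C\eta^\alpha)$-slow coverings $\cB_m$ whose meshes tend to $0$ and such that $\cost_{\alpha\gamma}(\cB_m)$ is bounded. Here $C$ depends only on $d$ and $\alpha$.
\end{lemma}

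\begin{proof}
There is $r_0>0$ such that $\sum_kr_k^\gamma\leq\eta$ whenever the balls $B(x_k,r_k/2)$ are disjoint, with $x_k\in K$ and $r_k\leq r_0$. Sorting the dyadic cubes of generation $i$ according to their position modulo $3$, we deduce that $\nu_i(K)\leq3^d\eta2^{i\gamma}$ when $2^{-i}\leq r_0$.

Let $m$ be large and let $\Theta=(m\log2)/3$. Let $F\subset K$ contain exactly one point from each cube of generation $m$ that meets $K$. Since $\nu_i(F)\leq\nu_{\min(i,m)}(K)$ and $\gamma\leq s$, we have $L(F)\leq3^d\eta m+O(1)$ as $m\to\infty$. So $L(F)\leq C_1\eta\Theta$ for large $m$, where $C_1$ depends only on $d$. Order $F$ by increasing values of the map $t$ of Lemma \ref{lem:tour}.

We define points $x_k\in F$ and radii $r_k=e^{-u_k}$ by induction. Let $x_1$ be the first point of $F$ and let $u_1=\Theta$. If $F$ is not contained in $\bigcup_{j\leq k}B(x_j,r_j)$, let $x_{k+1}$ be its first point outside this union, and put
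\[u_{k+1}=u_k+\frac{t(x_{k+1})-t(x_k)}{C_1\eta}+\frac\Theta\eta\,r_k^\gamma.\]
The sequences $(t(x_k))$ and $(u_k)$ increase, and the process stops at some $q\leq\#F\leq2^{md}$.

For $j<k$ we have $\|x_j-x_k\|>r_j\geq r_k$, so the balls $B(x_k,r_k/2)$ are disjoint. Hence $\sum_kr_k^\gamma\leq\eta$ for large $m$. It follows that $u_q\leq3\Theta$, that is, $r_q\geq2^{-m}$. The balls $B(x_k,2r_k)$ therefore form a covering $\cB_m$ of $K$, of mesh $2e^{-\Theta}$. It is slow, because
\[\|x_j-x_k\|\leq2|t(x_j)-t(x_k)|^\alpha\leq2(C_1\eta)^\alpha|u_j-u_k|^\alpha.\]

If $\gamma<s$, the cost is at most $2^\gamma\eta$. If $\gamma=s$, we must also bound its second term. We have
\[r_{k+1}^{-s}-r_k^{-s}\geq s\,r_k^{-s}(u_{k+1}-u_k)\geq s\Theta/\eta,\]
and $r_1^{-s}=e^{s\Theta}\geq s\Theta/\eta$ for large $m$. Thus $kr_k^s\leq\eta/(s\Theta)$. As $\log(q+1)\leq6d\Theta$, we obtain $k\log(k+1)r_k^s\leq6d\eta/s$ for all $k$.
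\end{proof}

\subsection{Proof of Theorem \ref{thm:packing}}

By assumption, $\Lambda$ is a countable union of compact sets $K'$ with $\cP_0^\gamma(K')<\infty$. Fix $v\in\cD$ and $\delta>0$. Choose $\eta>0$ such that $C\eta^\alpha\leq\veps_D$ and, if the decay is summable, $C\eta^\alpha\leq\veps_0$. Here $C$ comes from Lemma \ref{lem:packing} and $\veps_0$ from Proposition \ref{prop:dense}.

By additivity on separated sets, at most $\cP_0^\gamma(K')/\eta$ points $x\in K'$ satisfy $\cP_0^\gamma(K'\cap B(x,r))\geq\eta$ for all $r>0$. Singletons have premeasure zero. By the Lindel\"of property, $K'$ is therefore a countable union of compact sets $K$ with
\[\cP_0^\gamma(K)<\eta\quad\text{and}\quad\diam K\leq\min(1,\veps_D).\]
For each of them, Lemma \ref{lem:packing} and case (A) or (C) of Proposition \ref{prop:dense} show that $\mathcal O(K,v,\delta)$ is dense. We conclude by Section \ref{sec:baire}. \qed

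\begin{proof}[Proof of Corollary \ref{cor:selfsimilar}]
An Ahlfors $\gamma$-regular set carries a measure which gives mass comparable to $r^\gamma$ to the small balls $B(x,r)$ centred in it. So it has Hausdorff dimension $\gamma$ and finite $\cP^\gamma$ measure. If $\gamma\leq1/\alpha$, apply Theorem \ref{thm:packing} and Lemma \ref{lem:shift}(i). The converse is \cite[Corollary 1.3]{BCM}. Self-similar sets with the open set condition are Ahlfors regular by \cite[Theorem 4.14]{Mat}.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $\Lambda$ be compact with $\cH^\gamma(\Lambda)>0$. If $\alpha\gamma\leq1$, then $\cost_{\alpha\gamma}(\cB)\geq\sum_kr_k^\gamma$, so $\Lambda$ is not $(\alpha,\alpha\gamma)$-small. If $\alpha\gamma>1$, then $\Lambda$ is not $(\alpha,\beta)$-small for any $\beta$. Indeed, Lemma \ref{lem:thin} would provide coverings of arbitrarily small mesh with $r_k^{-s}\geq r_1^{-s}+k-1$, and $\sum_kr_k^\gamma$ would tend to $0$ since $\gamma>s$. In each case Theorem \ref{thm:main} yields a family without common hypercyclic vectors.
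\end{remark}

\section{On Hausdorff measures and products of shifts}

From now on $1/d<\alpha\leq1$, so that $1\leq s<d$ and $b=d/(d-s)$.

\subsection{Slow coverings of finite sets}

\begin{lemma}\label{lem:finite}
Let $F$ be a nonempty finite subset of a cube of side $\ell$, and let $\Theta>0$. There are radii $r(x)\in[e^{-2\Theta},e^{-\Theta}]$, $x\in F$, such that
\[\|x-y\|\leq C\ell\Big(\frac{(\#F)^{1/b}}{\Theta}\Big)^\alpha|\log r(x)-\log r(y)|^\alpha\qquad(x,y\in F),\]
where $C$ depends only on $d$ and $\alpha$.
\end{lemma}

\begin{proof}
Since $\nu_i(F)\leq\min(2^{id},\#F)$, we have $L(F)\leq C'(\#F)^{1-s/d}$, and $1-s/d=1/b$. With $t$ as in Lemma \ref{lem:tour}, set $r(x)=\exp\big(-\Theta(1+t(x)/L(F))\big)$.
\end{proof}

\subsection{Cantor sets without common hypercyclic vectors}

Let $c\in(0,1)$. Start from a closed cube contained in $[1,2]^d$, of side at most $c$. Given a cube $Q$ of side $\ell$, choose an integer $k=k(Q)\geq2$ and cut $Q$ into $k^d$ equal closed cells. Replace each cell by a concentric closed cube, called a \emph{child} of $Q$, whose side lies in
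\[\big[\exp(-c\,\ell^sk^{d-s}),\ \ell/k\big).\]
Repeat this for every child. We call the resulting Cantor set a \emph{$c$-grid set}.

\begin{proposition}\label{prop:grid}
There is $c\in(0,1)$, depending only on $d$ and $\alpha$, such that $(W_\lambda)_{\lambda\in\Lambda}$ has no common hypercyclic vector when $\Lambda$ is a $c$-grid set.
\end{proposition}

\begin{proof}
Suppose that there is one. With the notation of Lemma \ref{lem:shift}(ii), let
\[Y_j=\bigcup\{\Lambda_n:\ e^j\leq n^\alpha<e^{j+1}\}.\]
Every point of $\Lambda$ lies in infinitely many of the sets $Y_j$.

We first show that, for $e^{-j}\leq r\leq1$, the set $Y_j$ is covered by at most $C_1r^{-s}$ balls of radius $r$, where $C_1=C_1(d,\alpha)$. Let $\lambda_0,\dots,\lambda_q\in Y_j$, $q\geq1$, have mutual distances greater than $r$. No two lie in the same set $\Lambda_n$ of the union, so we may assume that $\lambda_k\in\Lambda_{n_k}$ with $n_0<\cdots<n_q$. The numbers $t_k=\log(n_k/n_{k-1})$ have sum at most $s$. Lemma \ref{lem:shift}(ii) gives $\lambda_{k-1}(i)-\lambda_k(i)\leq2t_k^\alpha$. Hence
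\[r<\sum_{i=1}^d|\lambda_k(i)-\lambda_{k-1}(i)|\leq\sum_{i=1}^d\big(\lambda_k(i)-\lambda_{k-1}(i)\big)+4d\,t_k^\alpha.\]
Summing over $k$ and using concavity, we get $qr\leq d+4ds^\alpha q^{1-\alpha}$. So $q+1\leq C_1r^{-s}$, and a maximal separated subset of $Y_j$ gives the desired centres.

Let $\kappa=(d+1)/(d-s)$ and let $\ell_0$ be the side of the initial cube. Say that a cube of the construction, of side $\ell$, is \emph{free} if it misses $Y_j$ for all $j$ with
\[\kappa\log(1/\ell_0)<j\leq\kappa\log(1/\ell).\]
The initial cube is free. We show that a free cube $Q$, of side $\ell$, has a free child.

Put $k=k(Q)$, $h=\ell/k$ and $\Theta=c\,\ell^sk^{d-s}$. It suffices to find a cell that misses $Y_j$ for all $j$ with $\kappa\log(1/\ell)<j\leq\kappa\Theta$. A ball of radius $r=\max(h,e^{-j})$ meets at most $(4r/h)^d$ cells. So the proportion of cells that meet $Y_j$ is at most $4^dC_1r^{d-s}\ell^{-d}$. The sum of these proportions over the relevant $j$ is at most
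\[4^dC_1\ell^{-d}\Big(\kappa\Theta h^{d-s}+\frac{\ell^{\kappa(d-s)}}{1-e^{s-d}}\Big)=4^dC_1\Big(\kappa c+\frac{\ell}{1-e^{s-d}}\Big).\]
Since $\ell\leq c$, this is less than $1$ when $c$ is small enough.

We obtain a nested sequence of free cubes. Their common point belongs to $\Lambda$ and to only finitely many $Y_j$, a contradiction.
\end{proof}

We fix this value of $c$ for the rest of the paper.

\subsection{Proof of Theorem \ref{thm:gauge}}

Assume (ii). Let $\Lambda$ be compact with $\cH^\phi(\Lambda)=0$, contained in a cube of side $\ell$. Given $\eta>0$ and $j_0\geq1$, we can cover $\Lambda$ by finitely many balls $B(y_i,\rho_i)$, centred in $\Lambda$, with
\[\log(1/\rho_i)\geq2\cdot4^{j_0}\quad\text{and}\quad\sum_i(\log1/\rho_i)^{-b}\leq\eta.\]
For $j\geq j_0$, let $F_j$ be the set of those $y_i$ with $2\cdot4^j\leq\log(1/\rho_i)<8\cdot4^j$. Then $\#F_j\leq\eta(8\cdot4^j)^b$. Apply Lemma \ref{lem:finite} to each nonempty $F_j$ with $\Theta=4^j$. The new radii are at least as large as the old ones, so the new balls cover $\Lambda$.

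Within one $F_j$, the slowness inequality holds with constant $C\ell(8\eta^{1/b})^\alpha$. For different values of $j$, the logarithms of the radii differ by at least $4^{j_0}$, so it holds with constant $\ell4^{-\alpha j_0}$. The mesh is at most $\exp(-4^{j_0})$. Thus $\Lambda$ is $\alpha$-small, and (i) follows from Theorem \ref{thm:summable} and Lemma \ref{lem:shift}(i).

Now assume that (ii) fails. We build a $c$-grid set whose $m$-th generation consists of $N_m$ cubes of a common side $\ell_m$. Given generation $m$ and a small $r>0$, let
\[k=\Big\lceil\big(c^{-1}\ell_m^{-s}\log(1/r)\big)^{1/(d-s)}\Big\rceil.\]
Then $r\geq\exp(-c\,\ell_m^sk^{d-s})$. For all small $r$ we also have $k\geq2$, $r<\ell_m/k$ and $k^d\leq C_m(\log1/r)^b$, with $C_m$ independent of $r$. As (ii) fails, we can choose such an $r$ with $N_mk^d\phi(r)\leq1/(m+1)$. Set $\ell_{m+1}=r$ and $N_{m+1}=N_mk^d$. The resulting set has $\cH^\phi$ measure zero, and Proposition \ref{prop:grid} shows that (i) fails.

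For the last assertion, take $\phi(r)=(\log1/r)^{-b-1}$ near $0$. \qed

\subsection{Proof of Theorem \ref{thm:translation}}

We build a $c$-grid set $\Lambda$, treating the cubes one at a time, generation after generation. Let $Q$ be the $\nu$-th cube, of side $\ell$. For $k\geq2$, put $\Theta_\nu=c\,\ell^sk^{d-s}/2$. Choose $k$ so large that
\[2e^{-\Theta_\nu}<\ell/k,\qquad k^de^{-s\Theta_\nu/2}\leq2^{-\nu},\qquad\Theta_\nu\geq2\Theta_{\nu-1}+1,\]
where $\Theta_0=0$. Apply Lemma \ref{lem:finite}, with $\Theta=\Theta_\nu$, to the set of the centres of the $k^d$ cells. Take the balls $B(x,r(x))$ as the children of $Q$. Their sides lie in the required interval, so $(W_\lambda)_{\lambda\in\Lambda}$ has no common hypercyclic vector by Proposition \ref{prop:grid}.

Let $\cB_m$ be the covering of $\Lambda$ by the cubes of generation $m\geq1$. Two children of the same cube satisfy the slowness inequality with constant
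\[C\ell\,(k^{d-s}/\Theta_\nu)^\alpha=C(2/c)^\alpha.\]
For children of different cubes, the centres are at distance at most $1$ and the logarithms of the radii differ by at least $1$. So all the coverings $\cB_m$ are $(\alpha,C_2)$-slow, with $C_2=\max(1,C(2/c)^\alpha)$. Their meshes tend to $0$, and $\cost_{1/2}(\cB_m)\leq\sum_\nu2^{-\nu}=1$.

These properties are invariant under translation. By Lemma \ref{lem:shift}(i), the shifts indexed by $\Lambda+(R,\dots,R)$ form an $\alpha$-family with $D=R/2$ and decay $o(k^{-1/2})$. For large $R$ we have $\veps_D\geq C_2\geq\diam\Lambda$. Case (C) of Proposition \ref{prop:dense} and Section \ref{sec:baire} then give a dense $G_\delta$ set of common hypercyclic vectors. \qed

\end{document}
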